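\documentclass{amsart}

\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fbar}{{\overline{F}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\divv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Indivisible locally trivial torsors without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz showed that a locally trivial torsor under an abelian variety over $\Q$ can fail to be divisible by any given prime $p$ in the Weil-Ch\^atelet group, and that under an elliptic curve it can fail to be divisible by $4$. We prove both results using only unramified coverings of curves and the reciprocity law over $\Q$. The torsors are explicit, and for each $p$ we obtain them under infinitely many Jacobians.
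\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over $\Q$. Torsors under $A$ are classified by the {\em Weil-Ch\^atelet group} $\HH^1(A) := \HH^1(\Q,A(\Qbar))$. Those with a point over every completion $\Q_v$ form the {\em Tate-Shafarevich group} $\Sha(A)$.

Cassels asked, for elliptic curves, whether $\Sha(A) \subset n\HH^1(A)$ for all $n \ge 1$ \cite[Problem 1.3]{CasselsIII}. Tate showed that this holds for elliptic curves when $n$ is prime (see \cite{CasselsIV}), and Bashmakov \cite{Bashmakov} and \c Ciperiani and Stix \cite{CipStix} obtained positive results for powers of large primes. The question was answered in the negative by Creutz \cite{Creutz13}, to whom the following two theorems are due.

\begin{Theorem}\label{Main4}
For some elliptic curve $E/\Q$, the group $\Sha(E)$ is not contained in $4\HH^1(E)$.
\end{Theorem}

\begin{Theorem}\label{Mainp}
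Let $p$ be any prime. For infinitely many abelian varieties $A/\Q$, the group $\Sha(A)$ is not contained in $p\HH^1(A)$.
\end{Theorem}

Creutz deduces both from a criterion for divisibility \cite[Theorems 3 and 4]{Creutz13}, which rests on Tate's global duality theorem, on its compatibility with the Cassels--Tate pairing, and on the determination of the kernel of that pairing. To apply the criterion he needs to know that certain classes are not divisible inside $\Sha$. For Theorem \ref{Main4} this comes from the finiteness of $\Sha(E)$ in analytic rank zero (finiteness of the $2$-primary part is enough). For Theorem \ref{Mainp} it comes from a theorem on descent for cyclic covers \cite{CreutzANTS}, applied over $\Q(\mu_p)$ and followed by restriction of scalars. The later examples of Creutz for $n = 9$ \cite{Creutz16} and of Creutz and Viray for $n = 2$ \cite[Theorem 6.7]{CV} also rely on the pairing.

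We give proofs that need none of these results. If the torsor $\Pic^1_X$ attached to a curve $X$ is divisible by $n$, then $X$ has a covering over $\Q$ on which all $n$-torsion divisor classes become trivial (Lemma \ref{Cover}). Taking norms of functions on this covering shows that certain constants are norms, and in our examples this contradicts the reciprocity law. The argument takes place over $\Q$ and identifies the indivisible torsor. It bypasses Creutz's criterion, which we do not reprove. Sections \ref{Sec4} and \ref{Secp} are independent of one another.

\subsection*{Sources}
The elliptic curve in Section \ref{Sec4} is the one found by Creutz, and Lemma \ref{Torsion} is a version of his local computation. The evaluation of Hilbert symbols in that section is a Brauer--Manin computation of the kind carried out in \cite{CV}. Also from \cite{Creutz13} is the idea of using a cyclic cover with a branch point over every completion, twisted by a constant that is not a norm. Taking norms of the functions $x - \theta$ is the usual method of explicit descent \cite{PoonenSchaefer}. The link between divisibility of $\Pic^1_X$ and coverings is well known (see for example \cite{HS}). It is noted in \cite[Section 1]{Creutz20} that the examples of \cite{CV} give coverings which do not descend to $\Q$, and we argue in the opposite direction. The failure of the Hasse principle for norms that underlies Lemma \ref{Norms} is a case of \cite[Proposition 8.5]{BLP}. Our proof of that lemma adapts the classical argument for $\Q(\sqrt{13},\sqrt{17})$ in \cite[Exercise 5]{CF}.

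\section{A consequence of divisibility by $n$}

Curves are smooth, projective and geometrically integral, and an affine equation stands for its smooth projective model. A curve $X/\Q$ of positive genus embeds in the variety $\Pic^1_X$ of divisor classes of degree $1$, which is a torsor under the Jacobian $J$ of $X$. So $\Pic^1_X \in \Sha(J)$ if $X$ has points everywhere locally. In genus one, $\Pic^1_X = X$.

We use two classical facts.
\begin{enumerate}
\item[(a)] Over an algebraically closed field of characteristic $0$, the pullback of $n : J \to J$ along an Abel--Jacobi embedding $X \to J$ is connected, and is the maximal unramified abelian covering of $X$ of exponent dividing $n$ \cite[Section 9]{Milne}.
\item[(b)] For a finite abelian extension $L/\Q$ and a place $v$, the local reciprocity map $\rho_v : \Q_v^\times \to \Gal(L/\Q)$ has as kernel the group of norms from $L\Q_v$. For every $a \in \Q^\times$ one has $\prod_v \rho_v(a) = 1$ \cite[Chapters VI and VII]{CF}. When $L = \Q(\sqrt{d})$ is quadratic, $\rho_v(a)$ is the Hilbert symbol $(d,a)_v$.
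\end{enumerate}

\begin{Lemma}\label{Cover}
If $\Pic^1_X \in n\HH^1(J)$, then there is a nonconstant morphism of curves $\pi : Y \to X$ over $\Q$ with the following property. For every field $F \supset \Q$ and every divisor $D$ on $X_F$ whose class is killed by $n$, the pullback $\pi^*D$ is the divisor of a function in $F(Y)$.
\end{Lemma}

\begin{proof}
Choose a torsor $T$ with $nT = \Pic^1_X$ in $\HH^1(J)$. Then $\Pic^1_X \simeq T/J[n]$. Let $Y \subset T$ be the preimage of $X$ under the quotient map. Over $\Fbar$, taking a point of $Y$ and its image as origins identifies $Y \to X$ with the covering in (a). In particular $Y$ is a curve.

If $nD = \divv(f)$, then adjoining an $n$-th root of $f$ to $\Fbar(X)$ gives an unramified abelian extension of exponent dividing $n$. Hence $f = g^n$ for some $g \in \Fbar(Y)$, and $\divv(g) = \pi^*D$. As this divisor is defined over $F$, Hilbert's Theorem 90 shows that a nonzero constant multiple of $g$ lies in $F(Y)$.
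\end{proof}

We will regard functions on $X$ as functions on $Y$ by means of $\pi$.

\section{The Torsor for Theorem \ref{Main4}}\label{Sec4}

\begin{Theorem}\label{Example4}
Put $f(x) = (x-5)^2 + 16$, and let $E$ be the Jacobian of the genus one curve
\[ X : 5y^2 = f(x)f(-x) = x^4 - 18x^2 + 41^2\,. \]
Then $X \in \Sha(E)$ and $X \notin 4\HH^1(E)$.
\end{Theorem}

We first find local points, and then some points of order $4$ on $E$. Note that $41$ is a square in $\Q_v$ for $v = 2, 5, \infty$, and that $5$ and $-5$ are squares in $\Q_{41}$.

\begin{Lemma}\label{Points}
There are points $P_v \in X(\Q_v)$, none a zero or pole of $f$, such that $(-5,f(P_v))_v$ equals $-1$ for $v = 5$ and equals $1$ for every other place $v$.
\end{Lemma}

\begin{proof}
For $v = 2, \infty$ take $(5,\frac{8}{5}\sqrt{145})$, where $f = 16$. For $v = 41$ take $(0,41/\sqrt5)$. For $v = 5$ take $(-23,40\sqrt{34})$, where $f = 2\cdot 20^2$, and note that $(-5,2)_5 = -1$.

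Modulo any other prime $v$ the roots $\pm5\pm4\sqrt{-1}$ of the quartic are distinct. So $X(\Q_v)$ is infinite, by Hasse's bound and Hensel's lemma, and we take any affine point $P_v = (x,y)$ with $y \ne 0$. It suffices to show that $f(x)$ has even valuation. This is clear if $x \notin \Z_v$. If $x \in \Z_v$, then one of $f(x)$ and $f(-x)$ is a unit, because $f(-x) - f(x) = 20x$ and $f(0) = 41$, and their product $5y^2$ has even valuation.
\end{proof}

The involutions
\[ \tau_1(x,y) = (41/x,\,-41y/x^2) \quad\text{and}\quad \tau_2(x,y) = (-x,-y) \]
of $X$ have no fixed points, so they are translations by points $e_1, e_2 \in E(\Q)[2]$. Let $W = (5+4\sqrt{-1},0)$, whose conjugate is $\tau_1W$. The polar divisor $H$ of $x$ is linearly equivalent to $2W$. Thus $\divv(f) = 2D$, where $D = W + \tau_1W - H$ is a $\Q$-rational divisor of class $e_1$. We write $\chi_a$ for the character with values in $\Z/2\Z$ that gives the Galois action on $\sqrt{a}$.

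\begin{Lemma}\label{Torsion}
If $-5$ is not a square in $\Q_v$, then some $Q \in E[4]$ satisfies $\sigma Q - Q = \chi_{-5}(\sigma)e_1$ for all $\sigma \in \Gal(\Qbar_v/\Q_v)$.
\end{Lemma}

\begin{proof}
Let $R_1 = (\sqrt{41},\,8\sqrt{41}/\sqrt5)$ and $R_2 = (0,\,41/\sqrt5)$, and put $Q_j = [R_j - W]$. The divisor $R_j + \tau_jR_j$ is a fiber of $x$, so is linearly equivalent to $2W$. Hence $2Q_j = e_j$. Changing the sign of $\sqrt5$ sends $R_j$ to $\tau_jR_j$, changing that of $\sqrt{41}$ sends $R_1$ to $\tau_2R_1$, and changing that of $\sqrt{-1}$ sends $W$ to $\tau_1W$. Therefore
\begin{align*}
\sigma Q_1 - Q_1 &= \chi_{-5}(\sigma)e_1 + \chi_{41}(\sigma)e_2\,,\\
\sigma Q_2 - Q_2 &= \chi_{-1}(\sigma)e_1 + \chi_{5}(\sigma)e_2\,.
\end{align*}
Take $Q = Q_1$ if $41$ is a square in $\Q_v$, and $Q = Q_2$ if $5$ is. If neither is a square, then $v \notin \{2,5,41,\infty\}$ and $41$, $5$, $-5$ are all nonsquare units. In this case $\chi_{41} = \chi_5$ and $\chi_{-1} = 0$ over $\Q_v$, and we take $Q = Q_1 + Q_2$.
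\end{proof}

\begin{proof}[Proof of Theorem \ref{Example4}]
Lemma \ref{Points} shows that $X \in \Sha(E)$. Suppose that $X \in 4\HH^1(E)$, and let $\pi : Y \to X$ be given by Lemma \ref{Cover}. Then $\pi^*D = \divv(g)$ with $g \in \Q(Y)$, so $f = cg^2$ for some $c \in \Q^\times$. We will show that
\begin{equation}\label{Symbols}
(-5,c)_v = (-5,f(P_v))_v \quad\text{for every } v\,.
\end{equation}
By Lemma \ref{Points} this gives $\prod_v(-5,c)_v = -1$, contradicting (b).

We may assume that $F = \Q_v(\sqrt{-5})$ is quadratic over $\Q_v$, and we denote its conjugation by a bar. With $Q$ as in Lemma \ref{Torsion}, the point $R = P_v + Q$ lies in $X(F)$ and satisfies $\bar R = R + e_1$. Hence $D + R - \bar R = \divv(u)$ for some $u \in F(X)$. Since $R$ and $\bar R$ are not defined over $\Q_v$, the point $P_v$ lies outside the support of this divisor, and we scale $u$ so that $u(P_v) = 1$. Comparing divisors and values at $P_v$ gives $u\bar u = f/f(P_v)$.

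As $4Q = 0$, Lemma \ref{Cover} provides $h \in F(Y)$ with divisor $\pi^*(R - P_v)$. The functions $u$ and $gh/\bar h$ have the same divisor on $Y$, so $u = \lambda gh/\bar h$ with $\lambda \in F^\times$. Thus
\[ cg^2/f(P_v) = u\bar u = \lambda\bar\lambda\, g^2\,. \]
So $c/f(P_v)$ is a norm from $F$, which is \eqref{Symbols}.
\end{proof}

\begin{Remark}
In the coordinates $(z,w) = (1/x,\,5y/x^2)$, the curve $X$ is
\[ dw^2 = d^2 - 2adz^2 + (a^2-4b)z^4\,, \qquad (a,b,d) = (45,-10^4,5)\,. \]
By \cite[Example X.3.7]{Silverman} it is a torsor under $y^2 = x^3 + ax^2 + bx = x(x+125)(x-80)$. Replacing $x$ by $x + 80$ shows that $E$ is the curve $y^2 = x(x+80)(x+205)$ of \cite{Creutz13}.
\end{Remark}

\section{The Torsors for Theorem \ref{Mainp}}\label{Secp}

Fix a prime $p$. Let $q \equiv 1 \bmod p^2$ be a prime modulo which $p$ is a $p$-th power. There are infinitely many, since any prime that splits completely in $\Q(\mu_{p^2},\sqrt[p]{p})$ will do. Let $K_0 \subset \Q(\mu_{p^2})$ and $K_1 \subset \Q(\mu_q)$ be the subfields of degree $p$ over $\Q$. By the choice of $q$, the prime $q$ splits completely in $K_0$ and $p$ splits completely in $K_1$. The field $K = K_0K_1$ has Galois group $(\Z/p\Z)^2$. Let $K_0,K_1,\dots,K_p$ be its subfields of degree $p$, any two of which generate $K$, and let $N_i$ denote the norm from $K_i$ to $\Q$. Finally, let $r$ be a prime that is inert in both $K_0$ and $K_1$. There are infinitely many such $r$ by Dirichlet's theorem.

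\begin{Lemma}\label{Norms}
Every place of $\Q$ splits completely in some $K_i$, but
\[ r \notin N_0(K_0^\times)N_1(K_1^\times)\cdots N_p(K_p^\times)\,. \]
\end{Lemma}

\begin{proof}
We have seen the first statement for $p$ and $q$. Any other place has a cyclic decomposition group in $K$, and this lies in some $\Gal(K/K_i)$.

Suppose $r = bc$ with $b \in N_0(K_0^\times)$ and $c \in \prod_{i \ge 1}N_i(K_i^\times)$. Let $S$ be the set of places that split completely in $K_0$, and let $\rho_v$ be the local reciprocity maps of $K_1/\Q$. If $v$ splits completely in $K_j$, then for each $i \ne j$ we have $K_i\Q_v = K\Q_v \supset K_1\Q_v$, so $\rho_v$ kills $N_i(K_i^\times)$. Therefore $\rho_v(c) = 1$ for $v \in S$, and by the first statement $\rho_v(b) = 1$ for $v \notin S$. Now (b) gives
\[ 1 = \prod_v \rho_v(b) = \prod_{v \in S}\rho_v(b) = \prod_{v \in S}\rho_v(r)\,. \]
As $r > 0$ and $q$ is the only prime ramified in $K_1$, we have $\rho_v(r) = 1$ for $v \ne q,r$. Since $q \in S$ and $r \notin S$, the last product is $\rho_q(r)$, which equals $\rho_r(r)^{-1}$ by (b). But $\rho_r(r) \ne 1$, because $r$ is inert in $K_1$.
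\end{proof}

\begin{Theorem}\label{Examplep}
For $0 \le i \le p$ let $\theta_i$ be a generator of $K_i$ with minimal polynomial $f_i \in \Q[x]$, and put $f = f_0f_1\cdots f_p$. Let $J$ be the Jacobian of the curve
\[ X : y^p = r\,\frac{f(x)}{f(x+1)} \]
over $\Q$. Then $\Pic^1_X \in \Sha(J)$ and $\Pic^1_X \notin p\HH^1(J)$.
\end{Theorem}

\begin{proof}
The $2(p+1)$ monic irreducible polynomials $f_i(x)$ and $f_i(x+1)$ are distinct. So $X$ is geometrically integral and $x : X \to \PP^1$ is totally ramified above each of their roots. The genus is $p^3 - 2p + 1 > 0$. By Lemma \ref{Norms}, $f$ has a root in every $\Q_v$, and the unique point of $X$ above that root is defined over $\Q_v$. Hence $\Pic^1_X \in \Sha(J)$.

Suppose that $\Pic^1_X \in p\HH^1(J)$, and let $Y$ be given by Lemma \ref{Cover}. By total ramification, the function
\[ h_i = \frac{x - \theta_i}{x + 1 - \theta_i} \in K_i(X) \]
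has divisor $pD_i$ for some divisor $D_i$ on $X_{K_i}$. So $h_i = c_ig_i^p$ with $c_i \in K_i^\times$ and $g_i \in K_i(Y)$. Write $N_i$ also for the norm from $K_i(Y)$ to $\Q(Y)$. Then
\[ y^p = r\prod_i N_i(h_i) = r\prod_i N_i(c_i)\cdot\Big(\prod_i N_i(g_i)\Big)^p\,. \]
The function $z = y/\prod_i N_i(g_i) \in \Q(Y)$ has constant $p$-th power, so $z \in \Q^\times$. Therefore $z^p = N_0(z)$ and $r = N_0(z)\prod_i N_i(c_i)^{-1}$, contrary to Lemma \ref{Norms}.
\end{proof}

To finish the proof of Theorem \ref{Mainp} we check that infinitely many isomorphism classes of $J$ occur. Let $\sigma$ generate $\Gal(K_1/\Q)$. If $\sigma$ fixed the point $[D_1] \in J[p]$, then $h_1/\sigma h_1$ would be a $p$-th power in $\Qbar(X)$. By Kummer theory it would equal $(f(x)/f(x+1))^m$ times a $p$-th power in $\Qbar(x)$, for some $m$. Its order at $\theta_0$ gives $m \equiv 0 \bmod p$ and its order at $\theta_1$ gives $m \equiv 1 \bmod p$, which is absurd. So $K_1 \subset \Q(J[p])$, and $q$ ramifies in $\Q(J[p])$. A given abelian variety can therefore arise from only finitely many of the infinitely many choices of $q$.

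\begin{Remark}
The torsor $\Pic^1_X$ has order exactly $p$, since the polar divisor of $x$ is rational of degree $p$. For $p = 2$ one may take $q = 17$, $r = 3$ and $f = (x^2+1)(x^2-17)(x^2+17)$.
\end{Remark}

\end{document}
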